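\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\Db}{D^b_{\mathrm{coh}}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\rdim}{rdim}
\DeclareMathOperator{\ddim}{ddim}
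\DeclareMathOperator{\ks}{ks}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\newtheorem*{thmA}{Theorem \ref{thm: linear}}
\newtheorem*{thmB}{Theorem \ref{thm: points}}
\newtheorem*{thmC}{Theorem \ref{thm: general}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Diagonal dimension of blow-ups of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pirozhkov showed that the blow-up of $\P^n$ in at most three disjoint linear subspaces, each a point or of codimension two, has Rouquier dimension $n$. We study the diagonal dimension, which bounds the Rouquier dimension from above. For a blow-up of any number of disjoint linear subspaces it is $n$ or $n+1$, and it is $n$ for three subspaces of arbitrary dimensions. For $r$ very general complex points it is $n$ exactly when $r(n-1)<(n+1)^2$. Using blow-ups of the plane, we then compute the diagonal dimension of every smooth projective variety in characteristic zero from its Kodaira--Spencer class, except that a choice between $n$ and $n+1$ may remain when the anticanonical class is big.
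\end{abstract}

\maketitle

\section{Introduction}

The Rouquier dimension $\rdim X$ of a smooth projective variety $X$ is the number of cones needed to build all of $\Db(X)$ from one object \cite{Rou}. Orlov \cite{Orl09} conjectured that $\rdim X=\dim X$. Pirozhkov \cite[Th.~4.1]{Pir} proved this for the blow-up of $\P^n$ in at most three disjoint linear subspaces, each of which is a point or has codimension two. Recently Khromenkov and Pirozhkov \cite{KP} proved it for all rational surfaces.

The diagonal dimension $\ddim X$ of Ballard and Favero \cite{BF} is the number of cones needed to build the structure sheaf of the diagonal from external tensor products. One has
\[
 \dim X\le \rdim X\le \ddim X\le 2\dim X .
\]
The equality $\ddim X=\dim X$ therefore implies Orlov's conjecture for $X$. It is strictly stronger, since it fails for curves of positive genus \cite{Ola}. Cases where it holds include:
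\begin{itemize}
\item projective spaces, Grassmannians and del Pezzo surfaces \cite{BF};
\item toric varieties \cite{FH,HHL};
\item weak del Pezzo surfaces \cite{Tom}.
\end{itemize}

Our first result strengthens the conclusion of Pirozhkov's theorem and removes the restriction on the centers. For instance, it covers three lines in $\P^4$, a case raised in \cite{Pir}.

\begin{thmA}
Let $Y$ be the blow-up of $\P^n$, over any field, in finitely many disjoint linear subspaces of arbitrary dimensions. Then $\ddim Y\le n+1$. If there are at most three subspaces, then $\ddim Y=\rdim Y=n$.
\end{thmA}

Both values occur, and for very general points we decide between them in all cases.

\begin{thmB}
Let $n\ge2$, and let $Y$ be the blow-up of $\P^n_{\CC}$ in $r$ very general points. Then $\ddim Y=n$ if $r(n-1)<(n+1)^2$, and $\ddim Y=n+1$ otherwise.
\end{thmB}

The inequality means $r\le 8,7,8$ for $n=2,3,4$, and $r\le n+3$ for $n\ge5$. This is the range where $Y$ is log Fano \cite{AM}. We also prove that $\ddim Y=n$ for any number of points on a rational normal curve (Proposition~\ref{prop: rnc}).

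The coordinates of very general points are transcendental, and the diagonal dimension is sensitive to this. In Definition~\ref{def: ks} we extract an integer $0\le\ks(X)\le\dim X$ from the Kodaira--Spencer extension of $X$ over $\Q$. Blow-ups of the plane in points of a conic turn out to be universal enough to control all varieties:

\begin{thmC}
Let $X$ be a smooth projective variety of dimension $n\geq 1$ over a field of characteristic zero. Then
\[
 \max(n,\,2\ks X)\le \ddim X\le \max(n+1,\,2\ks X).
\]
If $\omega_X^{-1}$ is not big, the second inequality is an equality.
\end{thmC}

For example, the $n$-th power of a complex elliptic curve has diagonal dimension $2n$ if the $j$-invariant is transcendental, and $n+1$ otherwise.

Here is the idea behind the equality $\ddim Y=n$. The usual way to prove it is to find a tilting bundle whose endomorphism algebra has global dimension $n$. Our varieties do have tilting bundles \cite{Bak}, but global dimension $n$ forces $\omega_Y^{-1}$ to be nef \cite{Tom}, and this already fails for two points in $\P^4$. We show instead that $\ddim Y=n$ is equivalent to the existence of one Hochschild cycle, made of morphisms of sheaves, which is nonzero at the generic point. Such a cycle ignores subsets of codimension two, and it passes through finite covers and torus quotients. So we can import it from an auxiliary variety which has a suitable tilting bundle. We do not settle all special configurations of centers; see the end of Section~\ref{sec: general}.

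Section~\ref{sec: prelim} contains the definitions and the Hochschild criterion, and Section~\ref{sec: moving} explains how to move cycles between varieties. The three theorems are proved in Sections~\ref{sec: linear}, \ref{sec: points} and~\ref{sec: general}. Appendix~\ref{sec: appendix} records a consequence of Goodwillie's theorem that is used in Section~\ref{sec: general}.

\section{Preliminaries}
\label{sec: prelim}

A variety is a smooth integral separated scheme of finite type over a field $k$. Whenever we speak of $\ddim X$, we assume that $X$ is projective and geometrically connected of positive dimension. Differential forms and Hochschild complexes are taken over $k$ unless $\Q$ is indicated. Tori are split.

For an object $G$ of a triangulated category, $\langle G\rangle_0$ consists of the summands of finite sums of shifts of $G$. Inductively, $\langle G\rangle_\ell$ consists of the summands of cones of maps from $\langle G\rangle_0$ to $\langle G\rangle_{\ell-1}$.

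\begin{definition}[\cite{Rou,BF}]
The \emph{Rouquier dimension} $\rdim X$ is the least $\ell$ such that $\Db(X)=\langle G\rangle_\ell$ for some $G$. The \emph{diagonal dimension} $\ddim X$ is the least $\ell$ such that $\O_\Delta\in\langle G\boxtimes G'\rangle_\ell$ for some $G,G'\in\Db(X)$.
\end{definition}

Besides the inequalities in the introduction, we use that $\ddim(X\times X')\le\ddim X+\ddim X'$; see \cite[Sec.~2]{BF} and \cite{EL}.

Let $X$ be a variety of dimension $n$, let $G$ be a classical generator of $\Db(X)$, and let $L$ be a line bundle. Consider the dg algebra $\bA=\RHom(G,G)$ and the bimodule $\bM_L=\RHom(G,G\otimes L)$. We write $\bM$ when $L=\omega_X^{-1}$. The derived category of $X\times X$ is equivalent to that of $\bA$-bimodules \cite{Toe}. Under this equivalence $\O_\Delta$, $\Delta_*L$ and $G^\vee\boxtimes G$ become $\bA$, $\bM_L$ and the free bimodule $\bA^e$. The Hochschild complex is
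\[
 C(\bA,\bM_L)=\bigoplus_{j\geq0}\bM_L\otimes\bA^{\otimes j}[j]\ \simeq\ \RG(X,\Delta^*\O_\Delta\otimes L),
\]
compatibly with restriction to open subsets. The lowest cohomology sheaf of $\Delta^*\O_\Delta$ is $\omega_X$, in degree $-n$. Hence
\begin{equation}\label{eq: top}
 \HH_n(\bA,\bM_L)=H^0(X,\omega_X\otimes L).
\end{equation}
A chain has \emph{length at most $\ell$} if it involves only the summands with $j\le\ell$.

\begin{lemma}\label{lem: bar}
We have $\ddim X\le\ell$ if and only if, for some $G$, the line $\HH_n(\bA,\bM)=k$ is spanned by a cycle of length at most $\ell$.
\end{lemma}

\begin{proof}
Let $B_\ell=\bigoplus_{j\le\ell}\bA\otimes\bA^{\otimes j}[j]\otimes\bA$ be the truncated bar resolution. Since $H^*\bA$ is finite-dimensional, $B_\ell\in\langle\bA^e\rangle_\ell$. The dual of $\O_\Delta$ is $\Delta_*\omega_X^{-1}[-n]$, so $\Hom(\bA,N)=H_n(\bM\otimes^{\mathrm L}_{\bA^e}N)$ for every bimodule $N$. Thus a cycle as in the statement exists if and only if $B_\ell\to\bA$ has a section in the derived category. If it does, then $\ddim X\le\ell$.

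Conversely, suppose that $\ddim X\le\ell$. After adding summands to $G$ we have $\bA\in\langle\bA^e\rangle_\ell$. Put $C_j=\operatorname{Cone}(B_j\to\bA)$. The contracting homotopy of the bar complex shows that each of the $\ell+1$ maps $\bA\to C_0\to\dots\to C_\ell$ is zero on cohomology. By the ghost lemma \cite[Lem.~4.11]{Rou} their composition vanishes. So $B_\ell\to\bA$ has a section.
\end{proof}

Let $K=k(X)$, and let $\E$ be a coherent sheaf. Restriction to the generic point, the trace, and the Hochschild--Kostant--Rosenberg (HKR) isomorphism give a map
\[
 \sigma\colon \HH_n\bigl(\End\E,\Hom(\E,\E\otimes L)\bigr)\to\HH_n(\End_K\E_K)\otimes_KL_K\to\Omega^n_K\otimes_KL_K .
\]
We call it the \emph{symbol}. Note that only underived morphisms appear here.

\begin{definition}
Let $\Sigma(X,L)\subset\Omega_K^n\otimes L_K$ be the set of all symbols, for all $\E$. It is a $k$-subspace, as one sees by taking direct sums. The variety $X$ is \emph{short} if $1\in\Sigma(X,\omega_X^{-1})$.
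\end{definition}

\begin{proposition}\label{prop: criterion}
A projective variety $X$ of dimension $n$ is short if and only if $\ddim X=n$.
\end{proposition}

\begin{proof}
Given $\E$, choose a generator $G$ having $\E$ as a summand. Since $\End\E$ and $\Hom(\E,\E\otimes\omega_X^{-1})$ are the truncations $\tau_{\le0}$ of their derived versions, every Hochschild $n$-cycle for $\E$ gives a cycle of length at most $n$ in $C(\bA,\bM)$. Its class corresponds to its symbol under \eqref{eq: top}. Hence $\Sigma(X,\omega_X^{-1})\subset k$, and by Lemma~\ref{lem: bar} a short variety has $\ddim X=n$.

Conversely, let $z$ be a cycle of length at most $n$ spanning $\HH_n(\bA,\bM)$. The length filtration has a spectral sequence with second page $\HH_*(H^*\bA,H^*\bM)$. The leading term of $z$ is a class $\bar z\in\HH_n(H^*\bA,H^*\bM)$ of internal degree zero. Over the generic point $H^*\bA$ is replaced by a graded matrix algebra over $K$, whose Hochschild homology is concentrated in internal degree zero. There a class is detected by its leading term, so \eqref{eq: top} shows that $\bar z$ is nonzero at the generic point.

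Restriction to the generic point factors through the action of $H^*\bA$ and $H^*\bM$ on the graded sheaf $\bigoplus_i\mathcal H^i(G)[-i]$ by maps of sheaves. Removing the shifts is a graded Morita equivalence. We obtain a class for $\E=\bigoplus_i\mathcal H^i(G)$ with nonzero symbol, and that symbol is a constant.
\end{proof}

Call a tilting bundle $\cT$ on a variety $W$ \emph{good} if $\Ext^{>0}(\cT,\cT\otimes\omega_W^{-1})=0$; this condition comes from \cite{BF}. We do not require $W$ to be projective. External products of good tilting bundles are good. Taking $G=\cT$ in \eqref{eq: top}, we see that a variety with a good tilting bundle is short.

Suppose that a torus $T$ acts on $W$ and that $\cT$ is equivariant. Then \eqref{eq: top} respects the gradings by characters, so $1$ is the symbol of an \emph{invariant cycle}, by which we mean a cycle of weight zero for an equivariant sheaf.

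\section{Moving cycles through covers and torsors}
\label{sec: moving}

\begin{lemma}\label{lem: functoriality}
Let $X$ and $X'$ be varieties of dimension $n$, and let $L$ be a line bundle on $X$.
\begin{enumerate}
\item[(a)] A map of line bundles $L\to L'$ takes $\Sigma(X,L)$ to $\Sigma(X,L')$. Pullback along a generically \'etale map $g\colon X'\to X$ takes $\Sigma(X,L)$ to $\Sigma(X',g^*L)$.
\item[(b)] If $U\subset X$ is open with complement of codimension at least two, then $\Sigma(U,L)=\Sigma(X,L)$.
\item[(c)] If $f\colon X'\to X$ is finite and generically \'etale, the field trace takes $\Sigma(X',f^*L)$ to $\Sigma(X,L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear, using the underived pullback of sheaves. For (b), apply the functor $\E\mapsto j_*(\E^{\vee\vee})$, where $j$ is the inclusion of $U$. For (c), apply $f_*$. The resulting symbol may be computed after extending scalars from $K$ to a Galois closure of $K'=k(X')$. There the generic fiber of $f_*\E$ splits, as a module over $\End_{K'}\E_{K'}$, into the sum of the conjugates of $\E_{K'}$. So the new symbol is the sum of the conjugates of the old one.
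\end{proof}

\begin{corollary}\label{cor: descent}
Let $X'$ be short. Then $X$ is short in each of the following cases:
\begin{itemize}
\item the complement of a closed subset of codimension at least two in $X$ is isomorphic to an open subset of $X'$;
\item $\operatorname{char}k=0$ and there is a proper surjective generically finite map $f\colon X'\to X$.
\end{itemize}
\end{corollary}

\begin{proof}
The first case follows from (a) and (b). In the second case, (b) lets us assume that $f$ is finite. Apply the Jacobian $\omega_{X'}^{-1}\to f^*\omega_X^{-1}$ and then (c). This gives the symbol $\deg f$.
\end{proof}

In particular, the equality $\ddim X=\dim X$ is preserved by isomorphisms in codimension one.

If $q\colon P\to X$ is a torsor under $T=\Gm^\rho$, contraction with the $\rho$ fundamental vector fields identifies $\omega_P$ with $q^*\omega_X$. So an invariant rational section of $\omega_P\otimes q^*L$ is the same thing as a rational section of $\omega_X\otimes L$.

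\begin{lemma}\label{lem: torsor}
The symbol of an invariant cycle on $P$ with coefficients in $q^*L$ belongs to $\Sigma(X,L)$.
\end{lemma}

\begin{proof}
Let $\Xi$ be the character lattice, and write $q_*\O_P=\bigoplus_{\chi\in\Xi}L_\chi$. An equivariant sheaf has the form $q^*\E$. The algebra $A=\End(q^*\E)$ is graded, with $A_\chi=\Hom(\E,\E\otimes L_\chi)$, and so is the bimodule $M=\Hom(q^*\E,q^*(\E\otimes L))$.

Let $\widetilde C$ be the Hochschild complex of the category with objects $\E\otimes L_\chi$, $\chi\in\Xi$, and with coefficients in $\Hom(-,-\otimes L)$. Translation of the objects makes it a complex of free $k[\Xi]$-modules, and $\widetilde C\otimes_{k[\Xi]}k$ is the weight zero part of $C(A,M)$. A generator of $\Ext^\rho_{k[\Xi]}(k,k[\Xi])$ therefore gives a map
\[
 \partial\colon\HH_{n+\rho}(A,M)_0\to H_n(\widetilde C),
\]
natural in the graded pair $(A,M)$. A class in the target involves finitely many objects, so it defines a Hochschild class for their direct sum.

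It remains to compare symbols. Over the generic point of $X$ both $A$ and $M$ become $\End_K(\E_K)\otimes k[\Xi]$. By Morita invariance and the K\"unneth formula we may assume that $A=M=k[\Xi]$ and $n=0$. All objects are now isomorphic, so $\widetilde C$ is a free resolution of $k$. Then $\partial$ is an isomorphism from the line spanned by the invariant volume form of $T$ to $k$. Hence $\partial$ preserves symbols up to a nonzero constant.
\end{proof}

We combine these operations into a valuative test. Let $T=\Gm^\rho$ act on a variety $W$ of dimension $n+\rho$. Let $v$ be a divisorial valuation of a finite extension $K'$ of $K=k(X)$, with valuation ring $\O_v$. For $w\in W(\O_v)$, take a local generator of $\omega_W$ at the center of $w$, contract it with the fundamental vector fields, and pull it back by $w$. The result $\theta(w)\in\Omega^n_{K'}$ is regular at $v$ and is well defined up to $\O_v^\times$.

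\begin{proposition}\label{prop: valuative}
Assume that $\operatorname{char}k=0$ and that $W$ has an equivariant good tilting bundle. Let $w\in W(K')$. Suppose that for every valuation $v$ of $K'$ over a prime divisor of $X$ there is a point $w_v\in W(\O_v)$ in the orbit $T(K')w$ such that $\O_v\cdot\theta(w_v)$ contains a local generator of $\omega_X$ at that divisor. Then $X$ is short.
\end{proposition}

\begin{proof}
Let $f\colon X'\to X$ be the normalization in $K'$. The hypothesis implies that the orbit map of $w$ is generically \'etale. So there is a smooth dense open $U\subset X'$ on which $w$ is a morphism and itself satisfies the hypothesis. For each of the finitely many divisors $v$ outside $U$ write $w_v=\tau_vw$. Choose a small neighborhood $U_v$ of its generic point on which $w_v$ is a morphism and $\tau_v$ is regular away from that divisor.

The $\tau_v$ are transition functions of a torsor $q\colon P\to U\cup\bigcup U_v$, and the maps $(t,x)\mapsto tw_v(x)$ glue to an equivariant generically \'etale map $g\colon P\to W$. After removing a subset of codimension two from $X$, the base of $P$ is all of $X'$ and is smooth. The hypothesis says that the generic identification $g^*\omega_W^{-1}\to q^*f^*\omega_X^{-1}$ is regular.

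Pull back an invariant cycle with symbol $1$ from $W$ and apply this map. Lemmas~\ref{lem: torsor} and~\ref{lem: functoriality} then give a cycle on $X$ with symbol $\deg f$.
\end{proof}

We also need an obstruction to being short.

\begin{lemma}\label{lem: big}
If $\operatorname{char}k=0$ and $\ddim X=\dim X$, then $\omega_X^{-1}$ is big.
\end{lemma}

\begin{proof}
Suppose that it is not big. Let $F$ be an algebraic closure of $K$. Choose a basis $s$ of $\omega_X^{-1}\otimes F$, taking a root of a nonzero pluri-anticanonical section if there is one. Let $F_0\subset F$ be the algebraic closure of the field generated by all $\varphi/s^j$ with $\varphi\in H^0(\omega_X^{-j})$ and $j\ge0$. Its transcendence degree over $k$ is less than $n$.

For a sheaf $\E$, let $B\subset\End_F\E_F$ be the $F_0$-algebra generated by $\End\E$ and $s^{-1}\Hom(\E,\E\otimes\omega_X^{-1})$. The generic trace of a map $\E\to\E\otimes\omega_X^{-j}$ is regular in codimension one, so all elements of $B$ have trace in $F_0$. Choose a composition series of $\E_F$ over the algebra $FB$, and let $\bar B$ be the image of $B$ in the endomorphisms of the associated graded space. The trace of a Hochschild chain of block triangular matrices depends only on the diagonal blocks. Hence the symbol map factors through $\HH_n(\bar B)$.

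The algebra $F\bar B$ is semisimple, so its trace form is nondegenerate. Choose an $F$-basis of it inside $\bar B$. The Gram matrix has entries in $F_0$, so every element of $\bar B$ has coordinates in $F_0$. Thus $F\bar B=\bar B\otimes_{F_0}F$, and $\bar B$ is a product of matrix algebras over $F_0$. Then $\HH_n(\bar B)$ is a sum of copies of $\Omega^n_{F_0}=0$. This contradicts Proposition~\ref{prop: criterion}.
\end{proof}

\section{Blowing up linear subspaces}
\label{sec: linear}

In this section $k$ is arbitrary. Let $Y$ be the blow-up of $\P^n$ in disjoint linear subspaces $Z_b$ of dimensions $d_b$ and codimensions $c_b$. Blowing up a hyperplane does nothing, so we assume that $c_b\ge2$. Let $H$ be the hyperplane class, and let $E_b$ be the exceptional divisors.

\begin{lemma}\label{lem: cohomology}
Let $L=\O(aH-\sum m_bE_b)$ with $a\ge-n$ and $m_b\ge1-c_b$. Assume that $a-m_b\ge-d_b-1$ whenever $m_b>0$. Then $H^{\ge2}(Y,L)=0$. Moreover, $L$ is acyclic if $a<0$, or if $a=0$ and exactly one $m_b$ is positive.
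\end{lemma}

\begin{proof}
The derived pushforward of $L$ to $\P^n$ is the kernel of the surjection $\O(a)\to\bigoplus_{m_b>0}\O(a)/I_{Z_b}^{m_b}(a)$. Each summand on the right is filtered by sums of sheaves $\O_{Z_b}(a-i)$ with $0\le i<m_b$, with a single copy for $i=0$. Since $a-i\ge-d_b$, these sheaves have no higher cohomology, and they are acyclic when $a-i<0$. Both statements follow.
\end{proof}

\begin{theorem}\label{thm: linear}
We have $\ddim Y\le n+1$. If there are at most three subspaces $Z_b$, then $\ddim Y=\rdim Y=n$.
\end{theorem}

\begin{proof}
\emph{The upper bound.} For $0\le a\le n$ consider the nonempty interval of integers
\[
 I_b(a)=\{m\mid 0\le m\le c_b-1,\ \ 0\le a-m\le d_b+1\}.
\]
Take all line bundles $\O(aH-\sum m_bE_b)$ such that $m_b\in I_b(a)$ for every $b$, and $m_b=\min I_b(a)$ for all but at most one $b$. Order them as $L_1,\dots,L_N$ by increasing $a$, and for equal $a$ by decreasing $\sum m_b$. By Lemma~\ref{lem: cohomology} this is an exceptional collection, and
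\begin{equation}\label{eq: ext2}
 \Ext^{\ge2}(L_i,L_j)=\Ext^{\ge2}(L_i,L_j\otimes\omega_Y^{-1})=0\quad\text{for all }i,j.
\end{equation}

Let us check that it is full. On $E_b=Z_b\times\P^{c_b-1}$ the classes $H$ and $H-E_b$ restrict to $\O(1,0)$ and $\O(0,1)$. Members of the collection which differ by $E_b$ generate the sheaves $\O_{E_b}(i,m)$ with $1\le i\le d_b+1$ and $0\le m\le c_b-2$. These generate all components of Orlov's decomposition \cite{Orl93} that are supported on $E_b$. Using those components we obtain $\O(aH)$ for $0\le a\le n$, and hence everything.

Now we use universal extensions, following Hille and Perling \cite{HP}. Start with $\cT_i=L_i$. For $j=i+1,\dots,N$ in turn, replace $\cT_i$ by its universal extension by $\Ext^1(\cT_i,L_j)^\vee\otimes L_j$. This kills $\Ext^1(\cT_i,L_j)$ and does not change $\RHom(\cT_i,L_l)$ for $l<j$. In the end $\cT=\bigoplus\cT_i$ is a tilting bundle filtered by the $L_i$. Take $G=\cT$. Then $\bA$ is an ordinary algebra, and by \eqref{eq: ext2} we may represent $\bM$ by a complex in cohomological degrees at most one. Every chain of homological degree $n$ then has length at most $n+1$, and Lemma~\ref{lem: bar} applies.

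\emph{Three subspaces.} Write $Z_b=\P(U_b)$ for $b=1,2,3$, allowing $U_b=0$. Let $e$ be the dimension of the kernel of $U_1\oplus U_2\oplus U_3\to k^{n+1}$. By disjointness this kernel embeds into each $U_b$. Choose complements to its images, and a complement to $\sum U_b$. The configuration becomes a direct sum of $e$ copies of three lines in a plane and of some one-dimensional summands. So there are coordinates
\[
 x_{bi}\quad(b=1,2,3;\ \ i=4,\dots,e+3),\qquad z_\alpha\quad(\alpha\in J)
\]
subject only to $x_{1i}+x_{2i}+x_{3i}=0$, and there are subsets $B_\alpha\subset\{1,2,3\}$, such that $Z_b$ is cut out by the $x_{bi}$ and by those $z_\alpha$ for which $b\in B_\alpha$.

Let $W$ be the product of the total space of $\O(-1)$ on $\mathrm{Gr}(2,e+3)$ with the affine space with coordinates $\zeta_\alpha$, $\alpha\in J$. The Pl\"ucker coordinates $p_{ij}$ are functions on $W$. Put $\epsilon_1=p_{23}$, $\epsilon_2=p_{31}$, $\epsilon_3=p_{12}$. The relations $\sum_b\epsilon_bp_{bi}=0$ show that the formulas
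\[
 x_{bi}=\epsilon_bp_{bi},\qquad z_\alpha=\zeta_\alpha\prod_{b\in B_\alpha}\epsilon_b
\]
define a map $W\to k^{n+1}$. Let $T$ be the torus whose characters have the formal basis $H,E_1,E_2,E_3$. For $i,j\ge4$ assign the weights
\[
 \deg\epsilon_b=E_b,\quad \deg p_{bi}=H-E_b,\quad \deg p_{ij}=2H-\sum_bE_b,\quad \deg\zeta_\alpha=H-\sum_{b\in B_\alpha}E_b .
\]
On the first factor of $W$ this action comes from the diagonal torus of $\mathrm{GL}_{e+3}$ and from scaling the fibers.

The open set $\{\epsilon_2\epsilon_3\ne0\}$ is the product of $\Gm^2$ with the affine space with coordinates $\epsilon_1,p_{1i},p_{2i},\zeta_\alpha$. After we normalize $\epsilon_2=\epsilon_3=1$, our formulas are the standard toric presentation of the blow-up of $\P^n$ in $Z_1$. Hence an open part of this set is a $T$-torsor over $Y\setminus(E_2\cup E_3)$. The same holds for the other two indices, and the three torsors agree over $Y\setminus\bigcup E_b$. So an open subset of $W$ is a $T$-torsor over $Y$.

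In any characteristic the Grassmannian has a $\mathrm{GL}_{e+3}$-equivariant tilting bundle $\cT$ with $\Ext^{>0}(\cT,\cT(j))=0$ for all $j\ge0$. Indeed, the tilting bundle of \cite[Sec.~1]{BLV} is filtered by Schur functors of the tautological quotient bundle, and it is shown there to have no higher $\Ext$ into any such Schur functor. Since $\omega_W^{-1}$ is the pullback of $\O(e+2)$, the pullback of $\cT$ to $W$ is an equivariant good tilting bundle. By Lemma~\ref{lem: torsor} the variety $Y$ is short, and Proposition~\ref{prop: criterion} finishes the proof.
\end{proof}

\section{Blowing up points}
\label{sec: points}

In this section $\operatorname{char}k=0$ and $n\ge2$. We first describe an auxiliary threefold. Let $f=f_1\cdots f_e$ be a product of $e\geq2$ pairwise non-proportional linear forms in $s=(s_0,s_1)$. Let $Z_f$ be the blow-up of the hypersurface $\{xx'=f(s)\}\subset\mathbb A^4$ in the ideals $(x,f_1\cdots f_j)$. This is the usual small resolution, covered by the charts $\{x_jx_j'=f_j\}\simeq\mathbb A^3$. It is an isomorphism over $s\ne0$, and the form $ds_0\wedge ds_1\wedge\dlog x$ trivializes its canonical bundle.

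The singularity is rational and the fibers have dimension at most one. Let $L$ be an ample globally generated line bundle on $Z_f$, and let $\mathcal M$ be the extension of $L$ by a trivial bundle given by generators of the module $H^1(L^{-1})$. Then $\O\oplus\mathcal M$ is tilting \cite[Sec.~3.2]{VdB1}. Choosing $L$ equivariant and the generators homogeneous, we obtain a good tilting bundle which is equivariant for the torus scaling $s$ and $x$.

The next proof uses the values of one binary form at the roots of another as coordinates, as in the description of spaces of rational maps in \cite{AH}.

\begin{proposition}\label{prop: rnc}
Let $Y$ be the blow-up of $\P^n$ in any number of distinct $k$-points of a rational normal curve. Then $\ddim Y=n$.
\end{proposition}

\begin{proof}
We verify the hypothesis of Proposition~\ref{prop: valuative}. Write $n=2h-1$ or $n=2h$. View a point of $\P^n$ as a functional $m$ on binary forms of degree $n$, with coordinates $m_j=m(t^j)$, where $t=s_1/s_0$. The curve is $m_j=a^j$. Let $a_1,\dots,a_r$ be the parameters of the centers. By Corollary~\ref{cor: descent} we may add centers, so assume that $r\ge2$. Choose $t$ so that the $2r$ numbers $\pm a_j$ are finite and distinct, and put $g(s)=\prod(s_1-a_js_0)$.

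A form $F$ is \emph{apolar} to $m$ if $m$ kills all its multiples of degree $n$. By Sylvester's theorem \cite[Sec.~1.3]{IK}, the ideal of apolar forms determines $m$ up to a scalar, and it is generated by two coprime forms whose degrees add up to $n+2$. For $2j\le n+1$, the locus where it contains a nonzero form of degree $j$ is irreducible of dimension $2j-1$. Put
\[
 q=\det(m_{i+j})_{0\le i,j<h},\qquad\text{and, if $n=2h$,}\qquad D=\det(m_{i+j})_{0\le i,j\le h}.
\]
For odd $n$ the generators have degrees $(h,h+1)$ outside a subset of codimension two. For even $n$ they have degrees $(h+1,h+1)$ outside the irreducible divisor $D=0$.

From now on $m$ is the generic point, and $\Pi$ is the space of apolar forms of degree $h+1$. Let $v$ be a valuation of a finite extension of $K=k(Y)$ lying over a prime divisor of $Y$. A vector or form is \emph{primitive} if its coefficients have minimal valuation zero. Scale $m$ to be primitive. Let $\epsilon$ be a local equation of the divisor if it is exceptional, and put $\epsilon=1$ otherwise. Then $\omega_Y$ is generated at $v$ by $\mathrm{vol}/\epsilon^{n-1}$, where $\mathrm{vol}$ is the generator of $\omega_{\P^n}(n+1)$. For a primitive vector $s\in\O_v^2$ put
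\[
 \mu(s)=\min\{v(F(s))\mid F\in\Pi\text{ has coefficients in }\O_v\}.
\]

\begin{claim}
If $v$ does not lie over the divisor $D=0$, then $0\le\mu(s)\le v(g(s))$.
\end{claim}

If $v$ is not exceptional, then $\Pi$ reduces to a linear system without base points, so $\mu(s)=0$. Let $v$ lie over the center $a_j$, and translate $t$ so that $a_j=0$. We may write $m_0=1$ and $m_i=\epsilon w_i$, where $w_1=1$ and the residues of $w_2,\dots,w_n$ are algebraically independent. The form $F=\sum F_it^i$ belongs to $\Pi$ if and only if
\[
 F_0=-\epsilon\sum_{i\ge1}F_iw_i,\qquad \sum_{i\ge1}F_iw_{i+l}=0\quad(1\le l\le n-h-1).
\]
So the reduction of $\Pi$ is $t$ times the space of forms of degree $h$ apolar to the generic functional $(w_2,\dots,w_n)$. Its only base point is $t=0$, and $\mu(s)=0$ unless $s$ reduces to this point. The matrix $(w_{i+l})$ with $2\le i\le h+1$ and $0\le l\le n-h-1$ has rank $n-h$ modulo $v$. Hence there is an integral solution with $F_0=0$ and $F_1=1$. If $s$ reduces to $t=0$, this solution satisfies $v(F(s))=v(g(s))$. The claim follows.

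In both cases below we use a form $Q$ whose coefficients are linear combinations of $h\times h$ minors of $(m_{i+j})$, and whose leading coefficient in $t$ is $\pm q$. Let $c_v$ be the leading coefficient of a primitive multiple of $Q$. The matrix $(m_{i+j})$ has rank one on the curve, so
\begin{equation}\label{eq: divisibility}
 c_v\epsilon^{h-1}\text{ divides }q,\qquad\epsilon^h\text{ divides }D .
\end{equation}

\emph{The case $n=2h-1$.} Let $Q$ be the apolar form of degree $h$, with the maximal minors of the $h\times(h+1)$ matrix $(m_{i+j})$ as coefficients. Write $\Pi=\langle s_0Q,s_1Q,F\rangle$. Let $K'$ be the splitting field of $Q$, and let $t_1,\dots,t_h$ be its roots, represented by vectors $s^{(i)}$. Take $W=Z_g^h$, and let $w$ be the point with components
\[
 s^{(i)},\qquad x_i=F(s^{(i)}),\qquad x_i'=g(s^{(i)})/x_i .
\]
Let $T=\Gm^{h+1}$ act on $W$ in the way that corresponds to rescaling the $s^{(i)}$ and $F$. Given $v$, choose all $s^{(i)}$ primitive, and choose $F$ generating the integral forms of $\Pi$ modulo the multiples of $Q$. Then $v(x_i)=\mu(s^{(i)})$, and by the claim we get a point $w_v\in W(\O_v)$. By Gauss's lemma $\prod s_0^{(i)}$ is $c_v$ times a unit. Therefore, up to a unit,
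\[
 \theta(w_v)=c_v^2\,\Theta,\qquad\Theta=dt_1\wedge\dots\wedge dt_h\wedge\bigwedge_{i\ge2}\dlog\frac{F(t_i)}{F(t_1)} .
\]
The $n$ functions appearing in $\Theta$ determine the apolar ideal, so $\Theta\ne0$. The form $\Theta$ is symmetric in the roots, so it is defined over $K$. Since every $\theta(w_v)$ is regular, $q^2\Theta$ is a regular section of $\omega_{\P^n}(2h)\simeq\O$. Thus $\Theta$ is a constant multiple of $\mathrm{vol}/q^2$. By \eqref{eq: divisibility}, $\mathrm{vol}/\epsilon^{n-1}$ lies in $\O_v\cdot\theta(w_v)$, as required.

\emph{The case $n=2h$.} Now $\Pi=\langle F,G\rangle$ is a pencil without base points. Normalize $F\wedge G$ so that its coordinates are the maximal minors of the $h\times(h+2)$ matrix $(m_{i+j})$. Put $\bar s=(s_0,-s_1)$ and $\bar g(s)=g(\bar s)$, and define $Q$ by
\[
 F(s)G(\bar s)-F(\bar s)G(s)=2s_0s_1Q(s).
\]
This is an even form of degree $2h$ with leading coefficient $\pm q$. Let $\pm t_1,\dots,\pm t_h$ be its roots, with $t_i$ represented by $s^{(i)}$. There are nonzero scalars $y_i$ such that
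\begin{equation}\label{eq: pencil}
 R(s^{(i)})=y_iR(\bar s^{(i)})\quad\text{for all }R\in\Pi.
\end{equation}

At the generic point of $D=0$ the pencil specializes to $\langle s_0B,s_1B\rangle$, where $B$ is a generic form of degree $h$, and $Q$ specializes to a multiple of $B(s)B(\bar s)$. The conditions \eqref{eq: pencil} specialize to vanishing at the roots of $B$. So they are independent and cut out $\Pi$. Hence the $n$ functions $t_i,y_i$ determine $m$, and
\[
 \Theta=\bigwedge_i dt_i\wedge\dlog y_i
\]
is nonzero. It is invariant under permutations and under $(t_i,y_i)\mapsto(-t_i,y_i^{-1})$, so it is defined over $K$.

Fix an integer $N\geq1$ such that $\sum_i|v(y_i)|\le Nv(D)$ for the finitely many valuations of $K(t_1,\dots,t_h)$ over $D=0$. Let $K'$ be obtained from this field by adjoining $N$-th roots of the $y_i$. Take $W=(Z_{g\bar g}\times\P^1)^h$, with coordinates $z_i$ on the lines. Consider the points with components
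\[
 s^{(i)},\qquad x_i=z_i^{-N}y_i\,\bar g(s^{(i)}),\qquad x_i'=z_i^{N}y_i^{-1}g(s^{(i)}),\qquad z_i .
\]
Let $T=\Gm^{2h}$ act on $W$ in the way that corresponds to rescaling the $s^{(i)}$ and the $z_i$, so that these points form one orbit. Given $v$, choose all $s^{(i)}$ primitive. This time $\prod(s_0^{(i)})^2$ is $c_v$ times a unit.

If $v$ does not lie over $D=0$, take $z_i=1$. Since $v(y_i)=\mu(s^{(i)})-\mu(\bar s^{(i)})$, the claim shows that we get a point $w_v\in W(\O_v)$. Up to a unit, $\theta(w_v)=c_v\Theta$.

If $v$ lies over $D=0$, take $z_i=y_i^{1/N}$. Again $w_v\in W(\O_v)$. Now $\theta(w_v)=\delta c_v\Theta$ with $v(\delta)=\sum|v(y_i)|/N\le v(D)$.

Since every $\theta(w_v)$ is regular, $qD\Theta$ is a regular section of $\omega_{\P^n}(2h+1)\simeq\O$. So $\Theta$ is a constant multiple of $\mathrm{vol}/(qD)$. By \eqref{eq: divisibility} and the bound on $v(\delta)$, the form $\mathrm{vol}/\epsilon^{n-1}$ lies in $\O_v\cdot\theta(w_v)$ for every $v$.

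In both cases $Y$ is short, so $\ddim Y=n$.
\end{proof}

Two sporadic cases need separate arguments. For the rest of this section $k=\CC$.

\begin{lemma}\label{lem: seven}
The blow-up $Y$ of $\P^3$ in seven general points has a good tilting bundle.
\end{lemma}

\begin{proof}
Put $A=2H-\sum E_b$, so that $\omega_Y=\O(-2A)$. Two general members of $|A|$ meet in a smooth elliptic curve $C$, on which $H$, $E_b$, $A$ have degrees $4$, $1$, $1$. We use the resolution
\begin{equation}\label{eq: koszul}
 0\to\O(-2A)\to\O(-A)^{\oplus2}\to\O\to\O_C\to0 .
\end{equation}

By Lemma~\ref{lem: cohomology}, the sequence $(\O,\{\O(H-E_b)\},\O(H))$ followed by its twist by $A$ is an exceptional collection. It generates $\O_{E_b}$ and $\O_{E_b}(1)$, and then $\O(aH)$ for $0\le a\le3$, so it is full. Move $\O$ to the right end, where it becomes $\O(2A)$. We obtain a full exceptional collection of the form $(\mathfrak E,\mathfrak E(A))$, with
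\[
 \mathfrak E=(\{\O(H-E_b)\},\ \O(H),\ \O(A)).
\]
Mutations inside $\mathfrak E$ preserve this form.

For any collection of this form, \eqref{eq: koszul} and Serre duality give two facts. First, if $U$ strictly precedes $V$ in $\mathfrak E$, then $\RHom_Y(U,V)=\RHom_C(U|_C,V|_C)$. Second, $\End(U|_C)=\CC$ for every $U\in\mathfrak E$.

By the first fact, mutating the first eight bundles through $\O(A)$ produces universal extensions
\[
 0\to\O(A)^{\oplus2}\to F_b\to\O(H-E_b)\to0,\qquad 0\to\O(A)^{\oplus3}\to F\to\O(H)\to0 .
\]
Replace $\mathfrak E$ by $(\O(A),\{F_b\},F)$. The restrictions of these bundles to $C$ are simple, hence stable, and their slopes are $1<\frac53<\frac74$. The $F_b$ remain mutually orthogonal. Therefore $\Ext^{>0}(U,V(jA))=0$ for all $U,V\in\mathfrak E$ and $j=-1,0$.

For $j\ge1$ the bundle $U^\vee\otimes V(jA)|_C$ is semistable of positive slope, so it has no $H^1$. By \eqref{eq: koszul} and induction the vanishing holds for all $j\ge-1$. So the direct sum of the members of $\mathfrak E$ and $\mathfrak E(A)$ is a good tilting bundle.
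\end{proof}

\begin{lemma}\label{lem: eight}
The blow-up $Y$ of $\P^4$ in eight general points is short.
\end{lemma}

\begin{proof}
Let $S$ be the del Pezzo surface of degree one obtained from the Gale dual points. Let $M$ be the moduli space of torsion-free sheaves on $S$ of rank two, with determinant $\omega_S^{-1}$ and $c_2=2$, which are stable with respect to $\omega_S^{-1}$. By \cite{Muk} and \cite[Sec.~1]{CCF}, $M$ is a smooth projective fourfold isomorphic to $Y$ in codimension one.

The surface $S$ has a good tilting bundle \cite[Sec.~7]{VdB2}, so $S\times S$ is short. The blow-up of its diagonal is a double cover of the Hilbert scheme $S^{[2]}$, and the canonical bundles of $S\times S$ and $S^{[2]}$ have the same pullback to it. By Lemma~\ref{lem: functoriality}, $S^{[2]}$ is short. By Corollary~\ref{cor: descent} it remains to construct a surjective morphism $S^{[2]}\to M$.

For $Z\in S^{[2]}$ the space $\Ext^1(I_Z\otimes\omega_S^{-1},\O)=H^1(I_Z)^\vee$ is a line. Let
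\[
 0\to\O\to\E_Z\to I_Z\otimes\omega_S^{-1}\to0
\]
be the nonsplit extension. Its slope is $\frac12$. A rank one subsheaf of positive degree would embed into $I_Z\otimes\omega_S^{-1}$ with a cokernel $R$ of finite length. Since $\Ext^1(R,\O)=0$, the extension would split. So $\E_Z$ is stable, and we get a morphism $S^{[2]}\to M$.

Conversely, any $\E\in M$ has $\chi(\E)=1$ and $H^2(\E)=0$, hence a section. By stability the cokernel of this section is torsion-free, so $\E\simeq\E_Z$ for some $Z$.
\end{proof}

\begin{theorem}\label{thm: points}
Let $Y$ be the blow-up of $\P^n_\CC$ in $r$ very general points. Then $\ddim Y=n$ if $r(n-1)<(n+1)^2$, and $\ddim Y=n+1$ otherwise.
\end{theorem}

\begin{proof}
Suppose that the inequality holds. By Corollary~\ref{cor: descent} we may take $r$ maximal. For $n=2$ we have a del Pezzo surface, which has a good tilting bundle. For $n=3$ and $n=4$ use Lemmas~\ref{lem: seven} and~\ref{lem: eight}. For $n\ge5$ we have $r=n+3$, so the points lie on a rational normal curve and Proposition~\ref{prop: rnc} applies. This part only needs the points to be general.

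Now let $r(n-1)\ge(n+1)^2$. By Theorem~\ref{thm: linear} and Lemma~\ref{lem: big} it suffices to show that $\omega_Y^{-1}$ is not big. We use Nagata's argument with Cremona transformations. The standard Cremona transformation centered at a set $I$ of $n+1$ points acts on a class $dH-\sum m_bE_b$ by adding
\[
 c=(n-1)d-\sum_{b\in I}m_b
\]
to $d$ and to the $m_b$ with $b\in I$. It fixes $K_Y$ and the number $(n+1)d-\sum m_b$. For very general points it also preserves the set of effective classes \cite[Ch.~VI]{DO}.

A class in the orbit of $H$ satisfies $\sum m_b<(n+1)d$. If $d>0$ and $I$ indexes the smallest multiplicities, then $c>\bigl(n-1-(n+1)^2/r\bigr)d\ge0$. So the orbit of $H$ contains classes $H'$ of arbitrarily large degree. If $\omega_Y^{-1}$ were big, then $-NK_Y-H$ would be effective for some $N$, and so would every $-NK_Y-H'$. But some of these classes have negative degree.
\end{proof}

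\section{From blow-ups of the plane to arbitrary varieties}
\label{sec: general}

Let $X$ be a projective variety of dimension $n$ over a field $k$ of characteristic zero, and put $V=\Omega_{k/\Q}$. The extension
\[
 0\to V\otimes\O_X\to\Omega_{X/\Q}\to\Omega_X\to0
\]
defines the Kodaira--Spencer class $\kappa\in H^1(T_X)\otimes V$. It also gives a Koszul resolution $\cK_n\to\dots\to\cK_0$ of $\omega_X$, with $\cK_j=\Sym^jV\otimes\Omega^{n-j}_{X/\Q}$. Let $\cK_{\le j}$ be the subcomplex $\cK_j\to\dots\to\cK_0$.

\begin{definition}\label{def: ks}
The \emph{Kodaira--Spencer length} $\ks X$ is the least $j$ such that $\cK_{\le j}\to\omega_X$ has a section in the derived category of $X$.
\end{definition}

Clearly $\ks X\le n$, and $\ks X=0$ if $X$ is defined over a number field. The composition
\[
 \omega_X\simeq\cK\to\cK/\cK_{\le j-1}\to\Sym^jV\otimes\Omega_X^{n-j}[j]
\]
is a nonzero multiple of contraction with $\kappa^j\in H^j(\Lambda^jT_X)\otimes\Sym^jV$. So $\kappa^j\ne0$ implies $\ks X\ge j$.

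\begin{lemma}\label{lem: kernel}
Let $S$ be a projective variety of dimension $\ell$ with $\RG(\O_S)=k$. Let $\E$ be a vector bundle on $X\times S$, with relative Atiyah class $\at_X\in\Ext^1(\E,\E\otimes\Omega_X)$. Suppose that for some $\varphi\in\Ext^{\ell-n}(\E,\E\otimes(\omega_X^{-1}\boxtimes\omega_S))$ the class
\[
 \tr(\at_X^n\circ\varphi)\in H^\ell(X\times S,\O_X\boxtimes\omega_S)=k
\]
is nonzero. Then $\ddim X\le\ddim S$.
\end{lemma}

\begin{proof}
Let $\E_1,\E_2$ be the two pullbacks of $\E$ to $X\times X\times S$, and let $\mathcal G$ be the derived pushforward of $\E_1\otimes\E_2^\vee\otimes\omega_S[\ell]$ to $X\times X$. It is the image of $\O_{\Delta_S}$ under an external product of two Fourier--Mukai functors. Such a functor preserves external products. So it suffices to show that $\O_{\Delta_X}$ is a summand of $\mathcal G$.

Restriction to the diagonal, the trace, and integration over $S$ give a map $\mathrm{ev}\colon\mathcal G\to\O_{\Delta_X}$. By duality,
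\[
 \Hom(\O_{\Delta_X},-)=H^{-n}(X,\Delta^*(-)\otimes\omega_X^{-1}).
\]
So $\varphi$ defines a map $\O_{\Delta_X}\to\mathcal G$, and its composition with $\mathrm{ev}$ is the image of $\varphi$ under $\Delta^*\mathrm{ev}$. The HKR isomorphism is the exponential of the universal Atiyah class \cite{Cal,BFl}. Applied to $X\times S\to S$, this says that the derived restriction to the diagonal of $\E_1\otimes\E_2^\vee\to\O_{\Delta_X\times S}$ is
\[
 \tr(\exp(\pm\at_X)\circ-)\colon\ \E\otimes\E^\vee\to\bigoplus_p\Omega_X^p[p].
\]
Hence the composition $\O_{\Delta_X}\to\mathcal G\to\O_{\Delta_X}$ is the nonzero scalar $\pm\tr(\at_X^n\circ\varphi)/n!$.
\end{proof}

\begin{theorem}\label{thm: general}
We have $\max(n,2\ks X)\le\ddim X\le\max(n+1,2\ks X)$. If $\omega_X^{-1}$ is not big, the second inequality is an equality.
\end{theorem}

\begin{proof}
The last statement follows from the inequalities and Lemma~\ref{lem: big}. Both $\ddim X$ and $\ks X$ agree with their values on a model of $X$ over any sufficiently large finitely generated subfield. So assume that $k$ is finitely generated, with a transcendence basis $a_1,\dots,a_d$.

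Let $\Lambda=\bigoplus_p\Lambda^pV[p]$. Let $P=\Lambda[u_1,\dots,u_d]$, where $u_i$ has homological degree two and differential $da_i$. This is a semi-free resolution of the $\Lambda$-module $k$. Let $P_{\le j}\subset P$ be the part of degree at most $j$ in the $u_i$. Consider the dg $\Lambda$-module
\[
 N_X=\RG\Bigl(X,\bigoplus_p\Omega^p_{X/\Q}[p]\otimes\omega_X^{-1}\Bigr).
\]
Tensoring with $P$ replaces absolute forms by forms over $k$, so $H_n(N_X\otimes_\Lambda P)=k$. Give $p$-forms weight $p$, and give the $u_i$ weight one. The part of weight $n$ in $N_X\otimes_\Lambda P_{\le j}$ is $\RG(\cK_{\le j}\otimes\omega_X^{-1})[n]$. Therefore
\begin{equation}\label{eq: ks}
 \ks X\le j\iff H_n(N_X\otimes_\Lambda P_{\le j})\to H_n(N_X\otimes_\Lambda P)=k\ \text{ is nonzero}.
\end{equation}

\emph{The lower bound.} Let $\ell=\ddim X$, and choose $\bA$ and $\bM$ as in Lemma~\ref{lem: bar}. Let $C_\Q$ and $C_k$ be their normalized Hochschild complexes over $\Q$ and over $k$. Shuffle products with the cycles $1\otimes a_i$ make $C_\Q$ a dg $\Lambda$-module. Morita invariance, Zariski descent \cite{Kel} and the HKR map identify it with $N_X$. These identifications are $\Lambda$-linear, because the first two come from $k$-linear functors and the third is multiplicative.

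Filter $C_\Q\otimes_\Lambda P=C_\Q[u_1,\dots,u_d]$ by the length plus twice the degree in the $u_i$. The natural map to $C_k$ respects the filtrations. We claim that it is an isomorphism on the second pages of the spectral sequences. On the first pages $\bA$ and $\bM$ are replaced by their cohomology. For a graded $k$-algebra and a bimodule, the $j$-th term of the simplicial Hochschild module over $\Q$ is free over $k^{\otimes_\Q(j+1)}$, and its base change to $k$ is the $j$-th term over $k$. The Hochschild complex of $k$ over $\Q$ is quasi-isomorphic to $\Lambda$, so the claim follows.

Both filtrations are bounded below and exhaustive. Hence the map is a filtered isomorphism on homology. The generator of $H_n(C_\Q\otimes_\Lambda P)$ therefore has a representative in filtration $\ell$, and this representative has degree at most $\ell/2$ in the $u_i$. By \eqref{eq: ks}, $2\ks X\le\ell$.

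\emph{The upper bound.} Put $j=\ks X$ and $\ell=\max(n+1,2j)$. Let $S_1$ be the blow-up of $\P^2$ in the points $(1:a:a^2)$ with $a=0,1,2,3,a_1,\dots,a_d$. Put
\[
 S=S_1^{\,j}\times\P^{\ell-2j}.
\]
By Proposition~\ref{prop: rnc} we have $\ddim S=\dim S=\ell$. Consider the dg $\Lambda$-module
\[
 N^S=\RG\Bigl(S,\bigoplus_p\Omega^p_{S/\Q}[p]\otimes\omega_S[\dim S]\Bigr).
\]
Projection to $p=0$ gives an augmentation $N^S\to k$. We claim that the augmentation $P_{\le j}\to k$ factors through $N^S$.

The first four centers are in general position and are defined over $\Q$. So $H^1(T_{S_1})$ is the sum of the tangent planes at the other $d$ centers, and the Kodaira--Spencer map $V^\vee\to H^1(T_{S_1})$ is injective. By Serre duality the connecting map $H^1(\Omega_{S_1}\otimes\omega_{S_1})\to V\otimes H^2(\omega_{S_1})$ is surjective. Thus every $da_i$ annihilates the generator of $H^2(\omega_{S_1})$ in the homology of $N^{S_1}$. Choosing null-homotopies gives a map $P_{\le1}\to N^{S_1}$ over $k$. The generator of the top cohomology of the canonical bundle likewise gives a map $\Lambda\to N^{\P^{\ell-2j}}$.

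Absolute forms are locally free over $\Lambda$, and on a product they are the tensor product over $\Lambda$ of the absolute forms on the factors. So the K\"unneth formula gives a map $P_{\le1}^{\otimes_\Lambda j}\to N^S$ over $k$. Multiplication in $P$ identifies $\Sym^j_\Lambda P_{\le1}$ with $P_{\le j}$, and in characteristic zero this is a summand of the tensor power. The claim follows.

By \eqref{eq: ks}, the map $H_n(N_X\otimes^{\mathrm L}_\Lambda N^S)\to H_n(N_X\otimes^{\mathrm L}_\Lambda k)=k$ is nonzero. Apply the K\"unneth formula once more and take the part of weight $n$. We find that the map
\[
 H^\ell\bigl(X\times S,\ \Omega^n_{X\times S/\Q}\otimes(\omega_X^{-1}\boxtimes\omega_S)\bigr)\to H^\ell(X\times S,\O_X\boxtimes\omega_S)=k
\]
induced by $\Omega_{X\times S/\Q}\to\Omega_X$ is nonzero. Since $\ell>n$, Proposition~\ref{prop: traces} says that the source is spanned by the classes $\tr(\at(\E)^n\circ\varphi)$. One of them has nonzero image, and Lemma~\ref{lem: kernel} gives $\ddim X\le\ell$.
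\end{proof}

\begin{corollary}
Let $C$ be a complex elliptic curve. Then $\ddim C^n=2n$ if $j(C)$ is transcendental, and $\ddim C^n=n+1$ otherwise.
\end{corollary}

\begin{proof}
In the first case $C$ has nonzero Kodaira--Spencer class, so $\kappa^n\ne0$ on $C^n$ and $\ks C^n=n$. In the second case $\ks C^n=0$.
\end{proof}

Theorem~\ref{thm: points} suggests that a blow-up of $\P^n_\CC$ in an arbitrary configuration of disjoint linear subspaces has diagonal dimension $n$ exactly when it is log Fano. We have not proved this. A proof cannot rest on positivity alone. Indeed, for a very general Fano hypersurface of degree $n+1$ in $\P^{n+1}$, Griffiths' description of the cohomology by the Jacobian ring shows that $\kappa^{n-2}$ acts nontrivially from $H^{n-1,1}$ to $H^{1,n-1}$. By Theorem~\ref{thm: general} its diagonal dimension exceeds $n$ as soon as $n\ge5$.

\appendix
\section{Traces and Goodwillie's theorem}
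\label{sec: appendix}

The following statement is a form of the description of the tangent space to $K$-theory by absolute differentials; compare \cite{GG}. The link between these traces and Goodwillie's theorem also appears in \cite{Pri}. We include a proof of the version we need.

\begin{proposition}\label{prop: traces}
Let $W$ be a projective variety over a finitely generated field of characteristic zero, and let $\cV$ be a vector bundle on $W$. For $p\ge0$ and $m\ge1$, the group $H^{p+m}(W,\Omega^p_{W/\Q}\otimes\cV)$ is spanned over $\Q$ by the classes $\tr(\at(\E)^p\circ\varphi)$. Here $\E$ is a vector bundle, $\at(\E)\in\Ext^1(\E,\E\otimes\Omega_{W/\Q})$ is its absolute Atiyah class, and $\varphi\in\Ext^m(\E,\E\otimes\cV)$.
\end{proposition}

\begin{proof}
All forms in this proof are over $\Q$. If $m\ge2$, embed $\cV$ as a subbundle into a sum of sufficiently ample line bundles, with quotient $\cV'$. The connecting map $H^{p+m-1}(\Omega^p_W\otimes\cV')\to H^{p+m}(\Omega_W^p\otimes\cV)$ is surjective by Serre vanishing, and it preserves classes of the given form. So we may assume that $m=1$.

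Let $W'$ be the square-zero thickening with structure sheaf $\O_W\oplus\cV$. We have $\Omega_{W'}|_W=\Omega_W\oplus\cV$. Consider the maps of Zariski sheaves of spectra
\[
 K(W',W)_\Q\to\mathrm{HC}^-(W',W)\to\bigoplus_i\Omega^i_{W'}[i]\to\bigoplus_p\Omega^p_W\otimes\cV[p+1].
\]
The first is the Chern character, the second is induced by the HKR map, and the third is restriction to $W$ followed by projection.

By Goodwillie's theorem \cite{Goo}, for a nilpotent ideal in a $\Q$-algebra the Chern character identifies relative rational $K$-theory with relative negative cyclic homology over $\Q$. So the first map is an equivalence.

Grade $\O_{W'}$ by giving $\cV$ weight one. In weight one its Hochschild complex agrees with that of $\Sym\cV$. By HKR it is the space of forms of weight one, with Connes' operator acting as the de Rham differential. Contraction with the Euler field shows that this differential is acyclic and identifies the closed $(p+1)$-forms of weight one with $\Omega^p_W\otimes\cV$. Hence the summand of weight one in $\mathrm{HC}^-$ maps isomorphically onto the last term, and the whole composition has a section.

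Since $K$-theory satisfies Zariski descent \cite{TT}, we obtain a surjection
\[
 K_0(W')_\Q\to\bigoplus_pH^{p+1}(W,\Omega_W^p\otimes\cV).
\]
The source is spanned by vector bundles $\E'$, and the image of $[\E']$ is obtained by restricting the Chern character $\tr\exp(\pm\at(\E'))$. Put $\E=\E'|_W$. Let $\varphi$ be the class of the extension of $\O_W$-modules $0\to\E\otimes\cV\to\E'\to\E\to0$. Transition functions show that $\at(\E')|_W=\at(\E)\pm\varphi$. So the $p$-th component of the image of $[\E']$ is $\pm\tr(\at(\E)^p\circ\varphi)/p!$.
\end{proof}

\end{document}
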